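\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fr}{\mathfrak r}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Counting integer polynomials with small discriminant in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the integer polynomials of degree $n\ge3$ and height at most $Q$ whose discriminant satisfies $0<|D|\le Q^{2n-2-2v}$. For $0\le v<n/2$ their number is asymptotic to the volume of the corresponding region, which has order $Q^{n+1-(n+2)v/n}$. In this range we thus obtain the upper bound predicted by Beresnevich, Bernik and G\"otze. The asymptotic formula fails for every $n/2\le v<n-1$. The proof adapts the plank decomposition used by Gan, Guo and Oh to count rational points near curves.
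\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$. For a real polynomial $P$ of degree $n$, let $H(P)$ be the largest modulus of its coefficients and let $D(P)$ be its discriminant. For $Q,X\ge1$, put
\begin{align*}
N_n(Q,X)&:=\#\{P\in\mathbb Z[x]:\deg P=n,\ H(P)\le Q,\ 0<|D(P)|\le X\},\\
V_n(Q,X)&:=\vol\{P\in\mathbb R[x]:\deg P=n,\ H(P)\le Q,\ |D(P)|\le X\}.
\end{align*}
The polynomials are not required to be irreducible or primitive. It is customary to write $X=Q^{2n-2-2v}$ with $0\le v\le n-1$.

\begin{theorem}\label{main}
Let $n\ge3$. For $1\le X\le Q^{2n-2}$ we have $V_n(Q,X)\asymp_n Q^{2/n}X^{1/2+1/n}$. There is $\eta=\eta(n)>0$ such that, for $Q^{n-2}\le X\le Q^{2n-2}$ and every $\e>0$,
\begin{equation}\label{eq:main}
N_n(Q,X)=V_n(Q,X)+O_{n,\e}\Big(Q^{2/n+\e}X^{1/2+1/n}\,(X/Q^{n-2})^{-\eta}\Big).
\end{equation}
The error term also bounds the number of reducible polynomials counted by $N_n(Q,X)$.
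\end{theorem}

In degree three, Kaliada, G\"otze and Kukso \cite{KGK} proved an asymptotic formula for $v<3/5$. Theorem~\ref{main} extends this to $v<3/2$ and covers all higher degrees.

The size of the main term comes from polynomials all of whose roots lie close together. If the roots are within $\delta$ of a point $t$, then $|D(P)|\lesssim Q^{2n-2}\delta^{n(n-1)}$ and $|P^{(j)}(t)|\lesssim Q\delta^{n-j}$. We choose $\delta$ so that the first bound equals $X$, and let $t$ run over a $\delta$-net. The resulting boxes have total volume
\[
\underbrace{\delta^{-1}}_{\text{number of boxes}}\ \underbrace{Q^{n+1}\delta^{n(n+1)/2}}_{\text{volume of a box}}=Q^{2/n}X^{1/2+1/n}=Q^{n+1-(n+2)v/n}.
\]
Beresnevich, Bernik and G\"otze \cite{BBG} proved a lower bound of this order for all $0\le v\le n-1$, with $X$ multiplied by a suitable constant. They conjectured that it is best possible. Theorem~\ref{main} confirms this for $v<n/2$.

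\begin{corollary}\label{cor}
Let $n\ge3$ and $0\le v<n/2$. As $Q\to\infty$,
\[
N_n(Q,Q^{2n-2-2v})\sim V_n(Q,Q^{2n-2-2v})\asymp Q^{n+1-(n+2)v/n},
\]
and almost all of the polynomials counted are irreducible.
\end{corollary}

The threshold $X=Q^{n-2}$, that is $v=n/2$, has an arithmetic explanation. The polynomials
\[
x(1+u_1x+\dots+u_{n-1}x^{n-1}),\qquad |u_j|\le Q^{j/(n-1)},
\]
have discriminant $O(Q^{n-2})$. There are about $Q^{n/2}$ of them, which is the order of $V_n(Q,Q^{n-2})$. Unimodular substitutions propagate this family to smaller $X$, and show that the range in Corollary~\ref{cor} cannot be enlarged.

\begin{proposition}\label{sharp}
Let $n\ge3$. There are $c,X_0>0$, depending only on $n$, such that
\[
N_n(Q,X)\ge(1+c)V_n(Q,X)\qquad\text{whenever }X_0\le X\le Q^{n-2}.
\]
\end{proposition}

Thus we determine exactly for which $v<n-1$ the count is asymptotic to the volume. We do not settle the conjectured order of magnitude for $n\ge4$ and $v>n/2$. In that range we prove only $N_n(Q,X)\lesssim Q^{n/2+\e}$.

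The main obstacle is the condition $D(P)\ne0$. There are $\gtrsim Q^{n-1}$ integer polynomials with vanishing discriminant. A method that counts all lattice points near the discriminant hypersurface therefore cannot pass $v=2n/(n+2)<2$.

Our starting point is the work of Gan, Guo and Oh \cite{GGO} on rational points near curves. For the moment curve, their dual counting problem concerns integer polynomials with an approximate multiple root. They sort these polynomials into the $\boldsymbol\lambda$-planks of Gan, Maldague and Oh \cite{GMO}, which are boxes $|P^{(j)}(t)|\lesssim L_j$ with a log-concave sequence $(L_j)$. They then thicken each plank to a favourable scale before counting. We take over both steps, with two changes. Our planks may have several centres, possibly complex, since a polynomial may have several clusters of roots. In place of Fourier analysis and the planar counting theorem, we use the fact that a product of planks is contained in a plank. This gives a bound that is sensitive to common factors, and so can discard the polynomials with $D(P)=0$.

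That bound also has precursors. Bernik \cite{Be} used resultants to compare coprime polynomials that are small on the same interval. The concave envelope in Section~\ref{sec:one} comes from Mumford's proof of the Chow stability of curves \cite{Mu}, and Soul\'e \cite{So} applied such stability estimates to successive minima.

\subsection{Earlier work}
Bernik, G\"otze and Kukso \cite{BGK} proved the lower bound $Q^{n+1-2v}$ for $0<v<1/2$, which was superseded by \cite{BBG}. The quadratic case of the upper bound is treated in \cite{GKK,BBG}. Badziahin \cite{Ba} proved $N_3(Q,X)\lesssim Q^{2/3+\e}X^{5/6}$ for all $X$, and used it to study simultaneous approximation on the twisted cubic. For general $n$, Davenport's lemma \cite{Da} gives $N_n=V_n+O(Q^n)$, which is an asymptotic formula for $v<n/(n+2)$. Upper bounds under additional restrictions appear in \cite{BBuG}. We know of no earlier proof of the conjectured upper bound, for any $n\ge4$, in a range of $v$ that grows with $n$.

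\subsection{Notation}
Implied constants depend only on $n$ and $\e$, and $\e$ may change from line to line. A dyadic number is an integer power of $2$, and irreducibility is over $\mathbb Q$. We write $\cP_d$ for the real polynomials of degree at most $d$, and $\Lambda_d\subset\cP_d$ for the integer ones. Throughout,
\[
\theta_k:=\frac12+\frac1k,\qquad \kappa_k:=\frac{k+1}{2k},\qquad \theta:=\theta_n,\qquad \kappa':=\kappa_n-\frac1{2n^2},
\]
\[
Y:=\frac X{Q^{n-2}},\qquad M:=Q^{2/n}X^\theta=Q^{n/2}Y^\theta,\qquad \delta_X:=\Big(\frac X{Q^{2n-2}}\Big)^{1/(n(n-1))}.
\]
Note that $M\delta_X=X^{(n+1)/(2n-2)}$ and $Q\delta_X^{n/2}=X^{1/(2n-2)}$.

\section{Proof sketch and numerology}

This section is heuristic and is not used later. Suppose that $P$ has height $Q$, that $k$ of its roots form a cluster of diameter $\delta$, and that the other roots are well separated. Then $X\approx Q^{2n-2}\delta^{k(k-1)}$, and $P$ lies in one of $\delta^{-1}$ planks of volume $Q^{n+1}\delta^{k(k+1)/2}$. The total volume is $Q^{n+1}(X/Q^{2n-2})^{\theta_k}$. This is largest for $k=n$. The planks with $k=n$ are adapted to the action of $\mathrm{SL}_2(\mathbb Z)$, and in most of them the lattice points can be counted asymptotically.

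For $k<n$ we need only an upper bound. Two polynomials in the same plank have resultant at most about $\fr=Q^{2n}\delta^{k^2}$. We show that a plank contains at most about $\fr^{\kappa_n}$ integer points, provided these have no common factor. For $k=2$ this gives
\[
\delta^{-1}(Q^{2n}\delta^4)^{\kappa_n}=Q^{n+1}\delta^{(n+2)/n},\qquad \delta=Q^{-v},
\]
which is exactly $M$. The exponent $\kappa_n$ improves if the integer points lie in a hyperplane. If they do not, they are counted by the volume. Either way we gain a power.

A plank may also contain one isolated polynomial. Such planks contribute at most $\delta^{-1}\le Q^v$, which is below $M$ exactly when $v<n/2$. Polynomials with $|D(P)|$ much smaller than $X$ would need too many planks, so we first thicken their planks to the level $X$. Finally, reducible polynomials are counted one factor at a time, by induction on the degree.

\section{Reduction to counting in planks}

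In this section we state three propositions and deduce Theorem~\ref{main} from them. We use the following standard facts.

\begin{lemma}\label{gn}
Let $B\subset\mathbb R^N$ be a symmetric convex body with successive minima $\lambda_1\le\dots\le\lambda_N$ with respect to $\mathbb Z^N$. Then $\lambda_1\cdots\lambda_N\vol B\asymp1$ and $\#(B\cap\mathbb Z^N)\lesssim\prod_i\max\{1,\lambda_i^{-1}\}$. If $\lambda_N\le1$ and $\mathcal S\subset B$ is semialgebraic, then
\[
\#(\mathcal S\cap\mathbb Z^N)=\vol\mathcal S+O(\lambda_N\vol B).
\]
The constants depend only on $N$ and on the complexity of $\mathcal S$.
\end{lemma}

The first assertion is Minkowski's second theorem. In a suitable basis of $\mathbb Z^N$, the body lies in a box $|y_i|\lesssim\lambda_i^{-1}$; see \cite{Ca}. This gives the second assertion. The third then follows from Davenport's lemma \cite{Da,BW}, which bounds the error by $1$ plus the volumes of the projections of $\mathcal S$ to proper coordinate subspaces.

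\subsection{Normalization}
Fix a large $C_0=C_0(n)$. Let $\Omega(Q,X)$ be the set of real $P$ of degree $n$ such that all roots lie in $|z|\le C_0$, the leading coefficient has modulus at most $C_0Q$, and $0<|D(P)|\le X$. For such $P$, and for each of its factors, the height is comparable to the modulus of the leading coefficient.

Given $P$ of degree $n$, let $a$ be the least element of $\{0,\dots,n\}$ that maximizes $|P(a)|$, and put $\widetilde P(x):=x^nP(a+1/x)$. For fixed $a$ this substitution preserves $\Lambda_n$, volume, the discriminant and irreducibility. The leading coefficient of $\widetilde P$ is $P(a)$, and $|P(a)|\asymp H(P)\asymp H(\widetilde P)$, so the roots of $\widetilde P$ are bounded. Hence the region
\[
\{\deg P=n,\ H(P)\le Q,\ 0<|D(P)|\le X\}
\]
splits into $n+1$ pieces whose images are semialgebraic subsets of $\Omega(Q,X)$ of bounded complexity. We call these images \emph{charts}. It suffices to prove \eqref{eq:main} for each chart.

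\subsection{Planks}

\begin{definition}
A \emph{plank} of degree $d$ and height $H$, with bounded nodes $z_1,\dots,z_d\in\mathbb C$ and radii $r_1,\dots,r_d\in(0,1]$, is the symmetric convex body
\[
B=\Big\{R\in\cP_d:\ |R(z)|\le H\prod_{i=1}^d(|z-z_i|+r_i)\ \text{ for all }z\in\mathbb C\Big\}.
\]
With $\omega_{ij}:=|z_i-z_j|+r_i+r_j$, we put
\[
\fv(B):=H^{d+1}\prod_{i\le j}\omega_{ij},\qquad \fr(B):=H^{2d}\prod_{i,j}\omega_{ij}.
\]
\end{definition}

A real polynomial of degree $d$ belongs to $B$ if its leading coefficient has modulus at most $H$ and its roots satisfy $|\alpha_i-z_i|\le r_i$. If all nodes equal a real number $t$ and $r_1\le\dots\le r_d$, then $B$ is comparable to the box $|R^{(j)}(t)|\le Hr_{j+1}\cdots r_d$. These are the planks of \cite[Section~4]{GGO}.

\begin{proposition}[One plank]\label{one}
Let $B$ be a plank of degree $d\ge1$ and height $H\ge1$. Then $\vol B\lesssim_d\fv(B)$. Suppose that $B$ contains an irreducible integer polynomial of degree $d$, and that its integer points are not all proportional. Then
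\[
\#(B\cap\Lambda_d)\lesssim_{d,\e}H^\e\fr(B)^{\kappa_d}
\qquad\text{and}\qquad
\#(B\cap\Lambda_d)\lesssim_{d,\e}\fv(B)+H^\e\fr(B)^{\kappa_d-1/(2d^2)}.
\]
\end{proposition}

Call $P$ \emph{small} if its leading coefficient has modulus at most $X^{1/(2n-2)}$. The small elements of $\Omega(Q,X)$ have volume $O(M\delta_X)$ and include $O(M\delta_X)$ integer points.

\begin{proposition}[Covering]\label{cover}
Let $1\le X\le Q^{2n-2}$. The elements of $\Omega(Q,X)$ that are not small can be covered by a finite family $\cB$ of planks of degree $n$ and heights $1\le H\lesssim Q$ with the following properties.
\begin{enumerate}
\item[(a)] $\sum_{B\in\cB}\fv(B)\lesssim M$. For every $L\ge1$, those elements whose set of roots has diameter greater than $L\delta_X$ are covered by a subfamily with $\sum\fv(B)\lesssim ML^{-1/2}$.
\item[(b)] If $Y\ge1$, then $\#\cB\lesssim Q^{n/2+\e}$ and $\sum_{B\in\cB}\fr(B)^{\kappa'}\lesssim Q^\e MY^{-1/n^2}$.
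\end{enumerate}
\end{proposition}

For $d\ge1$, with the convention $D=1$ when $d=1$, consider the statement
\begin{equation}\tag{$U_d$}
N_d(Q,X)\lesssim Q^\e\big(Q^{2/d}X^{\theta_d}+Q^{d/2}\big)\qquad\text{for all }Q,X\ge1.
\end{equation}

\begin{proposition}[Reducible polynomials]\label{red}
Assume $(U_d)$ for all $d<n$. There is $\eta_1=\eta_1(n)\in(0,1/n]$ such that, for $X,Y\ge1$, the set $\Omega(Q,X)$ contains $O(Q^\e MY^{-\eta_1})$ primitive reducible integer polynomials.
\end{proposition}

\subsection{The upper bound}\label{sec:upper}
We prove $(U_n)$ by induction. The case $(U_1)$ is trivial. For $(U_2)$ we may assume $X\le5Q^2$. Fix one of the $O(X)$ values of $D=b^2-4ac$. Each $b$ with $b^2\ne D$ leaves $O(Q^\e)$ pairs $(a,c)$, by the divisor bound. Each $b$ with $b^2=D$ leaves $O(Q)$ pairs. So $N_2(Q,X)\lesssim Q^{1+\e}X$.

Let $n\ge3$ and $X,Y\ge1$. We claim that $\Omega(Q,X)$ contains $O(Q^\e M)$ primitive integer polynomials. This is trivial if $X>Q^{2n-2}$. Otherwise, by Propositions~\ref{one} and~\ref{cover}, the number of irreducible ones is
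\[
\lesssim M\delta_X+\sum_{B\in\cB}\big(1+\fv(B)+Q^\e\fr(B)^{\kappa'}\big)\lesssim Q^\e M,
\]
and Proposition~\ref{red} handles the others.

If $P\in\Omega(Q,X)$ has content $w$, then $P/w\in\Omega(Q/w,X/w^{n-2})$. This change of parameters preserves $Y$ and multiplies $M$ by $w^{-n/2}$. Summing over $w$ gives $N_n(Q,X)\lesssim Q^\e M$ for $Y\ge1$. By monotonicity in $X$, the statement $(U_n)$ follows.

Call an integer polynomial \emph{exceptional} if it is reducible or has content greater than $Y^{1/2}$. The same summation over $w$ shows that, for $Y\ge1$,
\begin{equation}\label{eq:exc}
\#\{P\in\Omega(Q,X)\text{ exceptional}\}\lesssim Q^\e M\big(Y^{-\eta_1}+Y^{-1/4}\big).
\end{equation}

\subsection{The main term}\label{sec:mainterm}
Let $1\le X\le Q^{2n-2}$. Propositions~\ref{one} and~\ref{cover}(a) give $V_n\lesssim M$. For the reverse bound, let $c>0$ be small. Take polynomials with leading coefficient $a\in[cQ,2cQ]$ and real roots satisfying $\alpha_1\in[0,1]$ and $\alpha_{i+1}-\alpha_i\in[\delta_X,2\delta_X]$. They satisfy $H(P)\le Q$ and $|D(P)|\le X$. The map from $(a,\alpha_1,\dots,\alpha_n)$ to the coefficients has Jacobian $a^n\prod_{i<j}|\alpha_i-\alpha_j|$. So these polynomials fill a volume $\asymp Q^{n+1}\delta_X^{(n-1)(n+2)/2}=M$.

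Now fix a chart $\Omega$, let $X$ be large, and put
\[
L:=X^{1/(4n^4)},\qquad \tau:=L^{-n^2}=X^{-1/(4n^2)},\qquad \delta:=\min\{1,L\delta_X\}.
\]
If $\delta<1$, the \emph{tail} consists of those $P\in\Omega$ whose set of roots has diameter greater than $\delta$. If $\delta=1$, the tail is empty. We divide the rest of $\Omega$ into $O(\delta^{-1})$ pieces $\Omega_j$, according to the interval $[t_j,t_j+\delta)$, $t_j:=j\delta$, which contains the mean of the roots. These pieces are semialgebraic of bounded complexity.

The roots of each $P\in\Omega_j$ lie within $O(\delta)$ of $t_j$. So $\Omega_j$ lies in a plank $B_j$ of height $\asymp Q$, with all nodes equal to $t_j$ and all radii equal to $\delta$. We have
\begin{equation}\label{eq:Bj}
\fv(B_j)\asymp\fr(B_j)^{\kappa_n}\asymp(Q\delta^{n/2})^{n+1},\qquad \delta^{-1}\fv(B_j)\lesssim L^{n^2}M=\tau^{-1}M.
\end{equation}
For $\ell(x)=bx-a$, put $\|\ell\|_j:=\max\{|b|\delta^{1/2},|\ell(t_j)|\delta^{-1/2}\}$. Call $j$ \emph{bad} if $\|\ell\|_j\le\tau$ for some nonzero $\ell\in\Lambda_1$, and \emph{good} otherwise. Let $\Omega_{\rm good}$ be the union of the $\Omega_j$ with $j$ good.

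\begin{lemma}\label{good}
Let $X\le Q^{2n-2}$ be large in terms of $n$. There are $O(\tau^2\delta^{-1})$ bad indices, and
\[
\#(\Omega_{\rm good}\cap\Lambda_n)=\vol\Omega+O(ML^{-1/2}).
\]
\end{lemma}

\begin{proof}
If $\ell\neq0$ and $\|\ell\|_j\le\tau$, then $1\le|b|\le\tau\delta^{-1/2}$, $|a|\lesssim|b|$ and $|t_j-a/b|\le\tau\delta^{1/2}/|b|$. Each pair $(a,b)$ thus accounts for $O(\tau\delta^{-1/2}/|b|)$ indices. Summing over $a$ and $b$ proves the first claim. By \eqref{eq:Bj}, the bad pieces have total volume $O(\tau M)$.

If the tail is nonempty, then $\delta_X<1/L$. So the tail has volume $O(ML^{-1/2})$ by Proposition~\ref{cover}(a).

Let $j$ be good. The unit ball of $\|\cdot\|_j$ has area $4$, so $\Lambda_1$ has a basis $\ell_1,\ell_2$ with $\|\ell_i\|_j\lesssim\tau^{-1}$. Then $|\ell_i(z)|\lesssim\tau^{-1}\delta^{-1/2}(|z-t_j|+\delta)$. The $n+1$ products $\ell_1^i\ell_2^{n-i}$ are independent, and therefore
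\[
\lambda_{n+1}(B_j)\lesssim\frac{\tau^{-n}}{Q\delta^{n/2}}\le\tau^{-n}X^{-1/(2n-2)}\le\tau^2.
\]
By Lemma~\ref{gn}, $\#(\Omega_j\cap\Lambda_n)=\vol\Omega_j+O(\tau^2\fv(B_j))$. These errors add up to $O(\tau M)$, and $\tau\le L^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} assuming Propositions~\ref{one}, \ref{cover} and \ref{red}]
The volume was estimated above. Let $Q^{n-2}\le X\le Q^{2n-2}$. We may assume that $X$ is large, since otherwise $Q$ is bounded. By Lemma~\ref{good} and \eqref{eq:exc}, it remains to count the non-exceptional polynomials in the tail and in the bad pieces.

A plank whose integer points are all proportional contains at most $2Y^{1/2}$ non-exceptional polynomials. Proposition~\ref{one} applies to every other plank that contains one. Hence the tail contributes
\[
\lesssim ML^{-1/2}+Q^{n/2+\e}Y^{1/2}+Q^\e MY^{-1/n^2}
\]
by Proposition~\ref{cover}. Since $\delta^{-1}\le\delta_X^{-1}\le Q^{n/2}$, the bad pieces contribute
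\[
\lesssim\tau^2\delta^{-1}\big(Y^{1/2}+Q^\e(Q\delta^{n/2})^{n+1}\big)\lesssim Q^{n/2}Y^{1/2}+Q^\e\tau M.
\]
Finally, $Q^{n/2}Y^{1/2}=MY^{-1/n}$ and $X\ge Y$. So \eqref{eq:main} holds with $\eta=\min\{\eta_1,1/(8n^4)\}$. The assertion on reducible polynomials follows from \eqref{eq:exc}.
\end{proof}

Corollary~\ref{cor} follows, because $Y=Q^{n-2v}$.

\section{Proof of Proposition \ref{one}}\label{sec:one}

\subsection*{Step 1. The volume}
Order the nodes so that $r_1\le\dots\le r_d$. Choose successively points $\zeta_i$ with $|\zeta_i-z_i|\le r_i$ and $|\zeta_i-\zeta_j|\gtrsim r_i$ for $j<i$. Then $|\zeta_i-\zeta_j|\gtrsim\omega_{ij}$ for $i\ne j$. Choose also a bounded point $\zeta_0$ at distance at least $1$ from all of them.

Every $R\in B$ satisfies $|R(\zeta_0)|\lesssim H$ and $|R(\zeta_i)|\le H\prod_j\omega_{ij}$ for $i\geq1$. For $R_0,\dots,R_d\in B$, the determinant $\det(R_a(\zeta_b))$ is the determinant of the coefficients times the Vandermonde determinant of the $\zeta_b$. The determinant of the coefficients is therefore
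\[
\lesssim H^{d+1}\prod_{i,j}\omega_{ij}\Big/\prod_{i<j}\omega_{ij}=\fv(B).
\]
Hence $\vol B\lesssim\fv(B)$.

\subsection*{Step 2. The concave envelope}
Let $\lambda_1\le\dots\le\lambda_J$ be the successive minima of $B$ that do not exceed $1$. They are attained at independent $R_1,\dots,R_J\in\Lambda_d$, and $J\ge2$ by hypothesis. Put $x_j:=\log(1/\lambda_j)\ge0$. Then $x_1\le\log H+O(1)$, and Lemma~\ref{gn} gives
\begin{equation}\label{eq:count}
\#(B\cap\Lambda_d)\lesssim\exp(x_1+\dots+x_J).
\end{equation}

Regard the $R_j$ as binary forms of degree $d$. Let $G_j$ be the greatest common divisor of $R_1,\dots,R_j$, and write its degree as $d-e_j$. The sequence $(e_j)$ is nondecreasing, $e_1=0$, and $e_j\ge j-1$ by linear independence. The span of $R_1,\dots,R_J$ contains an irreducible polynomial of degree $d$ and a polynomial not proportional to it. Hence $e_J=d$.

Let $\varphi$ be the least concave function on $[0,d]$ with $\varphi(e_j)\ge x_j$ for all $j$. It is nonincreasing and nonnegative. We claim that
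\begin{equation}\label{eq:chow}
2\int_0^d\varphi\le\log\fr(B)+\e\log H+O_{d,\e}(1).
\end{equation}

\subsection*{Step 3. Powers of a plank}
Fix a large integer $m$. Let $B_m$ be the plank of degree $md+d-1$ and height $H^m$ obtained by repeating each node of $B$, with its radius, $m$ times, and adding $d-1$ nodes at $0$ with radius $1$. Since all $\omega_{ij}$ are bounded,
\[
\fv(B_m)\lesssim_mH^{md}\,\fr(B)^{m^2/2}.
\]

Let $a\le b\le J$ and $0\le l\le m$. Multiply $m-l$ forms from $\{R_1,\dots,R_a\}$, $l$ forms from $\{R_1,\dots,R_b\}$, and a monomial form of degree $d-1$. Each such product is an integer point of $\lambda_a^{m-l}\lambda_b^lB_m$.

Let $U$ be a space of forms of degree $e\le d$ with no common zero, and let $k\ge d-1$. The products of elements of $U$ with forms of degree $k$ span all forms of degree $k+e$. This is clear for $e=0$. For $e\ge1$ the space $U$ contains two coprime forms, and their Sylvester matrix is invertible. Applying this fact $m$ times, we see that our products span all multiples of $G_a^{m-l}G_b^l$ of degree $md+d-1$. This space has dimension
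\[
(m-l)e_a+le_b+d.
\]

Let $\mu_1\le\dots\le\mu_{md+d}$ be the successive minima of $B_m$. Taking $a=b=J$ shows that all of them are at most $1$. For an integer $0\le i\le md$, write
\[
(i/m,\varphi(i/m))=(1-\vartheta)(e_a,x_a)+\vartheta(e_b,x_b),\qquad a\le b,\quad 0\le\vartheta\le1,
\]
and take $l=\lceil m\vartheta\rceil$. The dimension above is then at least $i+1$, so
\[
\mu_{i+1}\le\exp\big(x_1-m\varphi(i/m)\big).
\]
By Lemma~\ref{gn} and Step~1, $\fv(B_m)\prod_i\mu_i\gtrsim_m1$. As $\varphi$ is nonincreasing and nonnegative, we obtain
\[
m^2\int_0^d\varphi\le m\sum_{i=0}^{md}\varphi(i/m)\le\frac{m^2}2\log\fr(B)+(2md+1)\log H+O_m(1).
\]
For $m$ large in terms of $\e$, this proves \eqref{eq:chow}.

\subsection*{Step 4. Conclusion}
We have $x_j\le\varphi(e_j)\le\varphi(j-1)$ for all $j$, and $x_J\le\varphi(d)$. By concavity,
\[
\sum_{i=0}^d\varphi(i)\le\int_0^d\varphi+\frac{\varphi(0)+\varphi(d)}2\le\Big(1+\frac1d\Big)\int_0^d\varphi .
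\]
With \eqref{eq:count} and \eqref{eq:chow}, this gives the first bound.

If $J=d+1$, then $\#(B\cap\Lambda_d)\lesssim\vol B\lesssim\fv(B)$. If $J\le d$, then the term $\varphi(d-1)$ can be omitted from the sum above. By concavity and monotonicity,
\[
\varphi(d-1)\ge\frac{\varphi(0)}d\ge\frac1{d^2}\int_0^d\varphi .
\]
This gives the second bound.\qed

\section{Proof of Proposition \ref{cover}}

\subsection{Clusters}
Let $P\in\Omega(Q,X)$ have roots $\alpha_1,\dots,\alpha_n$, and let $\rho\le1$ be dyadic. For $u\in[\rho,1]$, join two indices $i,j$ if $|\alpha_i-\alpha_j|\le u$. A \emph{cluster at scale $u$} is a connected component of this graph with at least two elements. For a function $f$ on subsets of $\{1,\dots,n\}$, put
\[
\av f:=\int_\rho^1\ \sum_{C\text{ cluster at scale }u}f(C)\ \frac{du}u .
\]
Inside these brackets, $k$ denotes $\#C$, so that $2\le k\le n$.

Put $a_{ij}:=|\alpha_i-\alpha_j|+\rho$ for $i\ne j$, and $a_{ii}:=\min_{j\ne i}a_{ij}$. A cluster at scale $u$ has diameter at most $nu$. Therefore
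\begin{equation}\label{eq:dist}
\log(1/a_{ij})=\av{\one_{i,j\in C}}+O(1)\qquad(1\le i,j\le n).
\end{equation}

The \emph{type} of the configuration consists of $\rho$, the permutation of the roots induced by complex conjugation, and the integers $\lfloor\log_2a_{ij}\rfloor$. Two configurations of the same type have the same clusters at every scale that is not comparable to some $a_{ij}$. So for bounded $f$, the type determines $\av f$ up to $O(1)$. Put $r_j:=\min\{1,2^{\lfloor\log_2a_{jj}\rfloor}\}$.

\begin{lemma}\label{poly}
Fix a type and a set $I\subset\{1,\dots,n\}$, possibly empty, that is stable under conjugation. Fix the roots $\alpha_i$ with $i\in I$. The possible tuples $(\alpha_j)_{j\notin I}$ are covered by $O(\exp\av{\one_{C\cap I=\emptyset}})$ polydiscs $\{|\alpha_j-z_j|\le r_j\}$. For each of them, $\omega_{ij}\asymp a_{ij}$ for all $i,j\notin I$.
\end{lemma}

\begin{proof}
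Order the indices so that those in $I$ come first and conjugate roots are adjacent. Put $p_j:=\min\{1,\min_{i<j}a_{ij}\}$, so that $p_j\gtrsim r_j$. We locate the roots in order. Each earlier root $\alpha_i$ is known up to an error $O(r_i)=O(a_{ij})$, so $\alpha_j$ is confined to a known disc of radius $O(p_j)$.

If $\alpha_j$ is real, this leaves $O(p_j/r_j)$ choices for $z_j$. Suppose instead that $\alpha_{j+1}=\overline{\alpha_j}$. Then $r_{j+1}=r_j$, $|\operatorname{Im}\alpha_j|\le a_{j,j+1}$ and $p_{j+1}=\min\{p_j,a_{j,j+1}\}$. So $\alpha_j$ lies in a rectangle with sides $O(p_j)$ and $O(p_{j+1})$. This leaves $O(p_jp_{j+1}/(r_jr_{j+1}))$ choices for the pair. Altogether we use $O(\prod_{j\notin I}p_j/r_j)$ polydiscs.

By \eqref{eq:dist}, $\sum_{j\notin I}\log(1/r_j)=\av{\#(C\setminus I)}+O(1)$. In the same way, $\log(1/p_j)$ measures the scales at which $j$ shares a cluster with an earlier index. In a cluster $C$, the number of $j\notin I$ that are not its first element is $\#(C\setminus I)-\one_{C\cap I=\emptyset}$. Subtracting gives the stated count.

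We discard the polydiscs that contain no possible tuple. The last assertion then follows from $\rho\lesssim r_i\lesssim a_{ij}$.
\end{proof}

\subsection{Thickening}
We stop resolving the roots once their distances certify that $|D(P)|\lesssim X$.

\begin{lemma}\label{thick}
Let $P\in\Omega(Q,X)$ have leading coefficient of modulus in $(H/2,H]$. There is a dyadic $\rho\le1$ such that
\begin{equation}\label{eq:K}
\av{k(k-1)}=\log^+(H^{2n-2}/X)+O(1),
\end{equation}
and such that there is a cluster at every scale in $(2\rho,1]$.
\end{lemma}

\begin{proof}
Write $K(\rho)=\av{k(k-1)}$. Then $K(1)=0$ and $0\le K(\rho)-K(2\rho)\lesssim1$. By \eqref{eq:dist}, $K(\rho)=\log(H^{2n-2}/|D(P)|)+O(1)$ for small $\rho$. So for a suitable constant $C_1$, there is a largest dyadic $\rho\le1$ with $K(\rho)\ge\log(H^{2n-2}/X)-C_1$. It satisfies \eqref{eq:K}. If $\rho<1$, then $K(\rho)>K(2\rho)$. So there is a cluster at some scale below $2\rho$, and hence at all larger scales.
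\end{proof}

The lemma gives $2\log(1/\rho)\le\av{k(k-1)}+O(1)$. For $X\ge1$, it follows that only $O(Q^\e)$ pairs consisting of a dyadic $H\ge1$ and a type occur.

\subsection{Summation}
Consider a dyadic $H$ with $X^{1/(2n-2)}\le H\lesssim Q$, and a type produced by Lemma~\ref{thick}. Apply Lemma~\ref{poly} with $I=\emptyset$, and attach to each polydisc the plank of height $H$ with the same nodes and radii. These planks form $\cB$. For each $H$ and type there are $O(e^{\av1})$ of them, and by \eqref{eq:dist},
\begin{equation}\label{eq:sizes}
\fv(B)\asymp H^{n+1}e^{-\av{k(k+1)/2}},\qquad \fr(B)\asymp H^{2n}e^{-\av{k^2}}.
\end{equation}

We prove (a). Let $\delta':=\max_{i,j}2^{\lfloor\log_2a_{ij}\rfloor}$. Then $\av{\one_{k=n}}=\log(1/\delta')+O(1)$. By \eqref{eq:K},
\[
\exp\av{k(k-1)\one_{k<n}}\asymp T^{n(n-1)},\qquad\text{where }T:=(H/Q)^{2/n}\,\delta'/\delta_X .
\]
In particular $T\gtrsim1$. There is a cluster with $k<n$ at every scale between $2\rho$ and a small constant multiple of $\delta'$. Hence $\log(\delta'/\rho)\lesssim\log(2+T)$. For given $H$ and $\delta'$, the number of types is therefore $O(T^{1/2})$.

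We have $k(k+1)/2-1=\theta_kk(k-1)$, and $\theta_k\ge\theta+1/(n(n-1))$ for $k<n$. So the planks of one type satisfy
\[
\sum\fv(B)\lesssim H^{n+1}e^{-\av{\theta_kk(k-1)}}\lesssim H^{n+1}(X/H^{2n-2})^\theta\,T^{-1}=M(H/Q)^{2/n}T^{-1}.
\]
Summing over the types with given $H$ and $\delta'$, we get
\[
\sum\fv(B)\lesssim M(H/Q)^{2/n}T^{-1/2}=M(H/Q)^{1/n}(\delta_X/\delta')^{1/2}.
\]
The first expression, summed over the $\delta'$ with $T\gtrsim1$ and then over $H$, gives $O(M)$. The second, summed over $\delta'\gtrsim L\delta_X$ and over $H$, gives $O(ML^{-1/2})$. This proves (a).

We prove (b). Since $k\ge2$, we have
\[
e^{\av1}\le e^{\av{k(k-1)}/2}\lesssim H^{n-1}X^{-1/2}\lesssim Q^{n/2}.
\]
This bounds $\#\cB$. Next put $\theta':=2\kappa'-\frac12=\theta-n^{-2}$. For $2\le k\le n$,
\[
\kappa'k^2-1-\theta'k(k-1)=(k-2)\Big(\tfrac12-\big(\kappa'-\tfrac12\big)k\Big)\ge0.
\]
So by \eqref{eq:K} and \eqref{eq:sizes}, the planks of one type satisfy
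\[
\sum\fr(B)^{\kappa'}\lesssim H^{2n\kappa'}(X/H^{2n-2})^{\theta'}=H^{n/2}(X/H^{n-2})^{\theta'}\lesssim Q^{n/2}Y^{\theta'}.
\]
The last step uses $n/2-(n-2)\theta'>0$. Summing over $H$ and the types proves (b).\qed

\section{Proof of Proposition \ref{red}}

\subsection{Counting one factor at a time}
Write $P=S_1\cdots S_r$, where $r\ge2$ and the $S_i$ are primitive and irreducible. Choose $\rho$ by Lemma~\ref{thick}. At the cost of a factor $Q^\e$, we fix the type, the indices of the roots of each $S_i$, and the dyadic size $e^{h_i}\ge1$ of the leading coefficient of each $S_i$. Put
\[
q:=\sum_ih_i,\qquad y:=nq-\av{k(k-1)}.
\]
With $H=e^q\lesssim Q$, equation \eqref{eq:K} gives $e^y\asymp\min\{X,H^{2n-2}\}/H^{n-2}$. Since $Y\ge1$, we have $y\ge-O(1)$. As $n/2-(n-2)\theta>0$, it suffices to show that the number of $P$ is
\begin{equation}\label{eq:goal}
\lesssim Q^\e\exp\big(nq/2+(\theta-\eta_1)y\big).
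\end{equation}

Let $S$ be one of the factors, with degree $s$ and with leading coefficient of size $e^{h'}$. Let $\sigma=\sigma(C)$ be the number of its roots in the cluster $C$. Once its roots are confined to a polydisc from Lemma~\ref{poly}, the polynomial $S$ lies in a plank of degree $s$ with $\log\fr=2sh'-\av{\sigma^2}+O(1)$. By Proposition~\ref{one}, the number of possibilities for $S$ is then
\begin{equation}\label{eq:S}
\lesssim Q^\e\Big(1+\exp\big(\kappa_s(2sh'-\av{\sigma^2})\big)\Big).
\end{equation}

\subsection*{Case 1: $2sh'\le\av{\sigma^2}$ for every factor}
Apply Lemma~\ref{poly} with $I=\emptyset$. By \eqref{eq:S}, each polydisc accounts for $O(Q^\e)$ polynomials $P$. Since $\av1\le\av{k(k-1)}/2\le nq/2+O(1)$, the bound \eqref{eq:goal} holds.

\subsection*{Case 2: $2sh'>\av{\sigma^2}$ for some factor $S$}
Write $P=GS$, and put $d:=n-s$, $h:=q-h'$ and $g:=k-\sigma$. Thus $g$ counts the roots of $G$ in a cluster. Define
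\[
\Delta:=2(d-1)h-\av{g(g-1)},\qquad \Gamma:=sh+dh'-\av{g\sigma}.
\]
By \eqref{eq:dist}, $|D(G)|\lesssim e^\Delta$ and $|\operatorname{Res}(G,S)|\lesssim e^\Gamma$. The discriminant and the resultant are nonzero integers, so
\begin{equation}\label{eq:pos}
\Delta\ge-O(1),\qquad\Gamma\ge-O(1).
\end{equation}
By $(U_d)$, the number of possible $G$ is
\[
\lesssim Q^\e\Big(\exp\big((d+1)h-\theta_d\av{g(g-1)}\big)+\exp(dh/2)\Big).
\]
The first exponent equals $2h/d+\theta_d\Delta$, so the second term can be dropped when $d\le2$.

For fixed $G$, apply Lemma~\ref{poly} with $I$ the set of indices of its roots. By \eqref{eq:S}, there are $O(Q^\e e^F)$ choices for $S$, where
\[
F:=(s+1)h'-\av{\kappa_s\sigma^2-\one_{g=0}}.
\]
Hence \eqref{eq:goal} follows from the next two lemmas, since $\theta-\eta_1\ge1/2$.

\subsection{Two numerical inequalities}

\begin{lemma}
There is $\eta_1=\eta_1(n)\in(0,1/n]$ such that
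\[
(d+1)h-\theta_d\av{g(g-1)}+F\le nq/2+(\theta-\eta_1)y+O(1).
\]
\end{lemma}

\begin{proof}
We have $nq/2+\theta y=(n+1)q-\theta\av{k(k-1)}$ and $k(k-1)=g(g-1)+\sigma(\sigma-1)+2g\sigma$. So $nq/2+\theta y$ minus the left side of the inequality equals $\Gamma+\av f$, where
\[
f:=\frac{g(g-1)}d+\frac{\sigma(\sigma+s)}{2s}-\frac{k(k-1)}n-\one_{g=0}.
\]
We claim that $f\ge0$, and that $f>0$ when $g\sigma>0$ and $k<n$. There are four cases.

If $\sigma=0$, then $f=g(g-1)(1/d-1/n)\ge0$.

If $g=0$, then $2\le\sigma\le s$. Replacing $1/n$ by $1/s$ gives $f\ge(\sigma-2)(1-\sigma/s)/2\ge0$.

If $g\ge1$ and $1\le\sigma<s$, the Cauchy--Schwarz inequality gives $(k-\frac12)^2/n\le(g-\frac12)^2/d+\sigma^2/s$. Hence
\[
f\ge\frac{\sigma(s-\sigma)}{2s}-\frac1{4d}+\frac1{4n}\ge\frac1{4n}.
\]

If $g\ge1$ and $\sigma=s$, then $f=(n-k)(n-k+1)(1/d-1/n)$. This proves the claim.

Put $m_0:=\min\{d,s\}$. Since $m_0q\le sh+dh'=\Gamma+\av{g\sigma}$, we have
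\[
y\le\frac n{m_0}\Gamma+\Big\langle\frac n{m_0}g\sigma-k(k-1)\Big\rangle.
\]
The function in brackets is nonpositive when $g\sigma=0$. It is also nonpositive when $k=n$, because $ds/m_0\le n-1$. In the finitely many other cases it is at most a constant multiple of $f$. Together with \eqref{eq:pos}, this gives $y\le C(\Gamma+\av f)+O(1)$ for some $C=C(n)\ge n$. Take $\eta_1=1/C$.
\end{proof}

\begin{lemma}
If $d\ge3$, then $dh/2+F\le nq/2+y/2+O(1)$.
\end{lemma}

\begin{proof}
Put
\[
\nu:=\frac{d-2}{n-2},\qquad \mu:=1-\nu=\frac s{n-2},\qquad b:=\max\Big\{0,\frac{2+(s-d)\nu}{2d}\Big\},\qquad a:=\frac{bs}{2(d-1)}.
\]
Since $s\nu\le d-2$, we have $b\le\mu/2$. Also $b\le(1+s\nu)/(d-1)$, so $b^2\le2a(\nu+1/s)$. Expanding the definitions gives the identity
\[
\frac{nq}2+\frac{\mu y}2-\frac{dh}2-F
=\Big(\frac\mu2+a\Big)\Delta+(\mu-b)\Gamma+\Big(bd-1-\frac{(s-d)\nu}2\Big)h'+\av{f_1},
\]
where
\[
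f_1:=\Big(\nu+\frac1s\Big)\frac{\sigma^2}2+\frac{\mu\sigma}2+ag(g-1)-bg\sigma-\one_{g=0}.
\]
The coefficients of $\Delta$, $\Gamma$ and $h'$ are nonnegative.

If $g=0$, then $\sigma\ge2$, so $f_1\ge(\nu+\mu)\sigma/2-1\ge0$. If $g\ge1$, then $b\le\mu/2$ gives
\[
f_1\ge\Big(\nu+\frac1s\Big)\frac{\sigma^2}2-b(g-1)\sigma+a(g-1)^2,
\]
and this is nonnegative because $b^2\le2a(\nu+1/s)$.

By \eqref{eq:pos}, we conclude that $dh/2+F\le nq/2+\mu y/2+O(1)$. The lemma follows, as $0\le\mu\le1$ and $y\ge-O(1)$.
\end{proof}

This completes the proof of Proposition~\ref{red}, and with it the proof of Theorem~\ref{main}.

\section{Proof of Proposition \ref{sharp}}

Let $X\le Q^{n-2}$ be large. Lemma~\ref{good} does not assume $Y\ge1$. Summed over the charts, it shows that the sets $\Omega_{\rm good}$ already account for $V_n(Q,X)+O(ML^{-1/2})$ of the polynomials counted by $N_n(Q,X)$. Since $V_n\asymp M$, it suffices to find $\gtrsim M$ further polynomials.

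\subsection{The construction}
For a small constant $c_1=c_1(n)>0$, put
\[
A:=c_1X^{1/((n-1)(n-2))},\qquad b_0:=\big(Q/X^{1/(n-2)}\big)^{1/n}\ge1.
\]
There are $\asymp b_0^2$ coprime pairs $(a,b)$ with $0\le a\le b$ and $1\le b\le b_0$. For each of them put $\ell_1=bx-a$, and fix $\ell_2$ of height at most $b$ such that $\ell_1,\ell_2$ is a basis of $\Lambda_1$. Consider
\[
P=\ell_1\big(\ell_2^{n-1}+u_1\ell_2^{n-2}\ell_1+\dots+u_{n-1}\ell_1^{n-1}\big),\qquad u_j\in\mathbb Z,\quad |u_j|\le A^j.
\]
Then $H(P)\lesssim A^{n-1}b_0^n=c_1^{n-1}Q$. Suppose that $\deg P=n$. By invariance under $\mathrm{GL}_2(\mathbb Z)$, the discriminant of $P$ equals that of $x^{n-1}+u_1x^{n-2}+\dots+u_{n-1}$, which is $O(A^{(n-1)(n-2)})$. For small $c_1$ we therefore have $H(P)\le Q$ and $|D(P)|\le X$.

For given $u_1,\dots,u_{n-2}$, at most $n-1$ values of $u_{n-1}$ make this discriminant or the coefficient of $x^n$ in $P$ vanish. Each $P$ arises at most $n$ times, because $a/b$ is one of its roots. So the number of distinct polynomials we obtain is
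\[
\gtrsim b_0^2A^{n(n-1)/2}\asymp Q^{2/n}X^{(n^2-4)/(2n(n-2))}=M.
\]

\subsection{These polynomials have not been counted}
The normalized polynomial $\widetilde P$ has a rational root $a'/b'$ with $1\le b'\lesssim b_0$. Suppose that $\widetilde P\in\Omega_j$. Then $|a'/b'-t_j|\lesssim\delta$. Since $b_0^2\delta_X=X^{-1/((n-1)(n-2))}$, we get
\[
\|b'x-a'\|_j\lesssim b_0\delta^{1/2}\le L^{1/2}X^{-1/(2(n-1)(n-2))}\le X^{1/(8n^4)-1/(2n^2)}.
\]
For large $X$ this makes $\|b'x-a'\|_j$ smaller than $\tau=X^{-1/(4n^2)}$, so $j$ is bad. Hence $\widetilde P\notin\Omega_{\rm good}$, and the proposition follows.\qed

\end{document}
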